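# An exact and sharp Bézout theorem for the arithmetic degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki and Vogel proved that cutting by suitable hypersurfaces of degrees $d_1,\dots,d_s$ multiplies the arithmetic degree by at least $d_1\cdots d_s$. Under the same hypothesis we determine the excess in this inequality. It is a partial Euler characteristic of a single complex that does not depend on the hypersurfaces. Up to constant factors, it is the degree of the intersection of the hypersurfaces with a fixed algebraic set. We also find the order of growth and the leading coefficient of its maximum in given degrees.

## 1. Introduction

Let $S=\Bbbk[X_1,\dots,X_n]$ with $\Bbbk$ infinite, and let $M$ be a finitely generated graded $S$-module. Dimensions are Krull dimensions, with $\dim\emptyset=-\infty$. We write $\dim\mathfrak p=\dim S/\mathfrak p$ and $\deg\mathfrak p=\deg S/\mathfrak p$. Put
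$$\lambda_{\mathfrak p}(M)=\ell\big(H^0_{\mathfrak p}(M_{\mathfrak p})\big),\qquad a_t(M)=\sum_{\dim \mathfrak p=t}\lambda_{\mathfrak p}(M)\deg\mathfrak p .$$
Thus $a_t(S/I)$ is the arithmetic degree $\operatorname{arith-deg}_{t-1}(I)$ of [BM, MV]. If $\dim L\le t$, put $e_t(L)=\sum_{\dim\mathfrak p=t}\ell(L_{\mathfrak p})\deg \mathfrak p$. The deficiency modules of $M$ are $D^tM=\operatorname{Ext}_S^{n-t}(M,S)$.

Let $1\le s\le r\le n$ and $j=r-s$. Call a sequence $F=F_1,\dots,F_s$ of forms of positive degrees $d_1,\dots,d_s$ **$r$-admissible** for $M$ if, for every $i$,

> $F_i$ lies in no associated prime of $M/(F_1,\dots,F_{i-1})M$ of dimension $\ge r-i+1$.

This is the hypothesis of [MV, Theorems 2.1 and 4.1]. It does not depend on the order of the forms (Lemma 5.1). The **excess** of $F$ is
$$E(F)=a_j(M/FM)-d_1\cdots d_s\,a_r(M).$$

### Previous results

**One hypersurface.** Let $M=S/I$, and let $\overline M$ be $M$ modulo its largest submodule of dimension $\le r$. The main theorem of Miyazaki and Vogel [MV, Theorem 2.1], which refines a result of [STV], states that $E(F)\ge a_{r-1}(\overline M/F\overline M)$ for $s=1$. Equality holds if and only if $F$ avoids the associated primes of $M$ of dimension $r-1$.

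Miyazaki, Vogel and Yanagawa [MVY] refined the theory using the description $a_t(M)=e_t(D^tM)$, which goes back to Vasconcelos (see [GH, §2]). This description and the long exact sequence of Ext give
$$E(F)=e_{r-1}(0:_MF)+e_{r-1}(0:_{D^rM}F)\qquad(s=1).\tag{1.1}$$
I regard (1.1) as known.

**Several hypersurfaces.** Iteration gives $E(F)\ge0$ and a step-by-step criterion for equality [MV, Theorem 4.1]. Another Bézout-type theorem is in [Sm]. Both that criterion and the iterate of (1.1) involve the intermediate quotients $M/(F_1,\dots,F_i)M$, which vary with $F$. They do not bound $E(F)$ in terms of $M$ and the degrees.

**Systems of parameters.** More is known when $s=r=\dim M$. Then $E$ is the difference between colength and multiplicity.

- It is bounded for generalized Cohen–Macaulay modules [CST].
- Along the powers of a fixed system of parameters, the least degree of a polynomial bounding it is $\max_{t<r}\dim D^tM$ [C1, C2].
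- Upper bounds valid for all systems of parameters come from the homological degree [V] and from the uniform bounds on Koszul homology in [KMQSY].

### The new results

Complexes are indexed homologically, with $H_i(C[a])=H_{i-a}(C)$. The truncation $\tau_{\le a}$ keeps the homology in degrees $\le a$. Put $C^\dagger=\operatorname{RHom}_S(C,S[n])$, so that $H_t(M^\dagger)=D^tM$. Define
$$T=\tau_{\le r}(M^\dagger),\qquad G=\tau_{\le r-1}\big(T\oplus T^\dagger[r]\big),\qquad G_t=H_t(G).$$
These depend only on $M$ and $r$. Let $Z=\operatorname{Supp}G$, let $I_Z$ be its radical ideal, and let $\rho=\dim Z$. Lemma 3.1 shows that $\rho\le r-1$ and
$$Z=\big\{\mathfrak q:\ \min\{\operatorname{depth}M_{\mathfrak q},\ \operatorname{depth}(D^rM)_{\mathfrak q}\}+\dim\mathfrak q<r\big\},\tag{1.2}$$
where the zero module has infinite depth. If $Z\neq\emptyset$, define the positive integer
$$\beta=\sum_{t=\rho}^{r-1}\binom{r-1-\rho}{r-1-t}e_\rho(G_t).$$

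**Theorem A.** There are constants $C\ge1$, $\gamma\ge0$ and $d_0\ge 1$, depending only on $M$ and $r$, with the following properties. In (a)–(c), $F$ is any $r$-admissible sequence, of degrees $d_1\ge\dots\ge d_s$.

**(a) Exact formula.**
$$E(F)=\sum_{i\ge1}(-1)^{i-1}e_j\big(H_{r-i}(F;G)\big),$$
where $H_\bullet(F;G)$ is Koszul homology.

**(b) Two-sided estimate.**
$$C^{-1}\,e_j\big(S/(I_Z,F)\big)\ \le\ E(F)\ \le\ C\,e_j\big(S/(I_Z,F)\big).$$
In particular, $E(F)=0$ if and only if $\dim (Z\cap V(F))<j$.

**(c) Upper bound in the degrees.** If $\rho<j$, then $E(F)=0$. If $\rho=j$, then $E(F)\le\beta$. If $\rho>j$, then
$$E(F)\le\beta\,d_1\cdots d_{\rho-j}+2^{s-1}\gamma\,d_1\cdots d_{\rho-j-1}.$$

**(d) Sharpness for every $M$.** If $\rho\ge j$, then for all $d_1\ge\dots\ge d_s\ge d_0$ there is an $r$-admissible $F$ of these degrees with
$$E(F)\ge\beta\,d_1\cdots d_{\rho-j}.$$

Empty products equal $1$. The constant $\gamma$ is given explicitly in §4.

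Thus Bézout's equality holds for all $r$-admissible sequences of length $s$ if and only if $\rho<r-s$. Otherwise
$$\max_F\ a_j(M/FM)=a_r(M)\,d_1\cdots d_s+\big(\beta+O(1/d_s)\big)\,d_1\cdots d_{\rho-j}.$$
Since $\rho-j\le s-1$, the ratio $a_j(M/FM)/(d_1\cdots d_s)$ tends to $a_r(M)$ as $d_s\to\infty$, uniformly in $F$.

For $s=1$, part (a) reduces to (1.1) and contains [MV, Theorem 2.1]; see §6. The new content is (a)–(d) for an arbitrary number of hypersurfaces. The proof also gives a statement about systems of parameters.

**Theorem B.** Let $(A,\mathfrak m)$ be a complete Noetherian local ring with infinite residue field, and let $M$ be a finitely generated $A$-module of dimension $r\ge1$. Let $\mathfrak a$ be the radical of $\prod_{t<r}\operatorname{Ann}H^t_{\mathfrak m}(M)$. There is $C\ge1$ such that every system of parameters $x$ of $M$ satisfies
$$C^{-1}\ell\big(A/(\mathfrak a,x)\big)\le \ell(M/xM)-e(x;M)\le C\,\ell\big(A/(\mathfrak a,x)\big).$$

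The upper bound here can also be obtained by the methods of [V, KMQSY]. The new part is the lower bound.

Claims of novelty are to the best of my knowledge. For [MVY] and [Sm] I have relied on summaries rather than the full texts.

## 2. Conventions and standard facts

In §§2–4 no grading is used. The ring $S$ is either the polynomial ring above or a complete regular local ring of dimension $n$ with infinite residue field. Modules are finitely generated, and complexes have bounded, finitely generated homology.

Fix a prime $\mathfrak p$, and put $R=S_{\mathfrak p}$ and $j=\dim\mathfrak p$. For $\mathfrak q\subseteq\mathfrak p$ we have $\dim R/\mathfrak qR=\dim\mathfrak q-j$. Over $R$, the symbol $\dagger$ means $\operatorname{RHom}_R(-,R[n])$, so that $\dagger$ and $D^t$ commute with localization.

For $x=x_1,\dots,x_m$ in $\mathfrak pR$, let $K(x)$ be the Koszul complex. In §§2–4 we write $H_i(x;C)=H_i(K(x)\otimes C_{\mathfrak p})$. Say that $x$ is **finite on** $C$ if $\operatorname{Supp}C_{\mathfrak p}\cap V(x)\subseteq\{\mathfrak p\}$. In that case put
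$$h_i(x;C)=\ell H_i(x;C),\qquad h=\sum_i h_i,\qquad \chi=\sum_i(-1)^ih_i .$$

If $\mathfrak q\subseteq\mathfrak p$ and $x$ is finite on $S/\mathfrak q$, let $\mu(x;\mathfrak q)=\mu_{\mathfrak p}(x;\mathfrak q)$ be the Hilbert–Samuel multiplicity of the ideal $(x)$ in $R/\mathfrak qR$. It equals $1$ if $\mathfrak q=\mathfrak p$. Put $\mu(x;\mathfrak q)=0$ if $\mathfrak q\not\subseteq\mathfrak p$. We extend $\mu(x;-)$ linearly to *cycles*, meaning finite formal sums of primes.

Facts (F1)–(F5) are standard; see [BH, Chapters 1, 3, 4] and [HS, Chapter 8].

**(F1) Duality.** We have $C^{\dagger\dagger}\cong C$. For a module $L$, the module $D^tL$ is supported in $\operatorname{Supp}L$, has dimension $\le t$, and vanishes unless $0\le t\le\dim L$. The Matlis dual of $(D^tL)_{\mathfrak p}$ is $H^{t-j}_{\mathfrak p}(L_{\mathfrak p})$. Hence
$$\lambda_{\mathfrak p}(L)=\ell((D^jL)_{\mathfrak p}),\qquad \inf\{t:(D^tL)_{\mathfrak p}\ne0\}=j+\operatorname{depth}L_{\mathfrak p}.$$
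By the hyper-Ext spectral sequence, $H_a(C^\dagger)$ has a finite filtration whose factors are subquotients of the modules $D^{a+t}(H_tC)$.

**(F2) Koszul duality.** If $C_{\mathfrak p}$ has finite length homology, then $\ell H_i(C_{\mathfrak p})=\ell H_{j-i}(C_{\mathfrak p}^\dagger)$. For any $C$ we have $(K(x)\otimes C_{\mathfrak p})^\dagger\cong K(x)\otimes C_{\mathfrak p}^\dagger[-m]$. So if $x$ is finite on $C$,
$$h_i(x;C)=h_{j+m-i}(x;C^\dagger).$$

**(F3) Koszul homology.** For $w\in\mathfrak pR$ there are exact sequences
$$0\to H_i(x;C)/wH_i(x;C)\to H_i(x,w;C)\to(0:_{H_{i-1}(x;C)}w)\to0 .$$
For $i\le a$ we have $H_i(x;C)\cong H_i(x;\tau_{\le a}C)$. If $x$ is finite on $C$, then
$$h_i(x;C)\le\sum_th_{i-t}(x;H_tC),\qquad\chi(x;C)=\sum_t(-1)^t\chi(x;H_tC).$$

**(F4) Serre's multiplicity formula.** If $x$ is finite on a module $L$, then $\dim L_{\mathfrak p}\le m$ and
$$h_0(x;L)\ \ge\ \chi(x;L)=\sum_{\mathfrak q\in\operatorname{Supp}L_{\mathfrak p},\ \dim\mathfrak q=j+m}\ell(L_{\mathfrak q})\,\mu(x;\mathfrak q).$$
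In particular, $\chi(x;L)=0$ if $\dim L_{\mathfrak p}<m$.

**(F5) Reductions.** Suppose that $x$ is finite on $S/J$, that $\dim R/JR\le u$, and that $0\le u\le m$. The residue field of $R$ is infinite. So after an invertible $R$-linear change of $x$, the elements $y=x_1,\dots,x_u$ generate a reduction of $(x)$ modulo $J$. Then $y$ is finite on $S/J$, and $\mu(y;\mathfrak q)=\mu(x;\mathfrak q)$ for all $\mathfrak q\supseteq J$. Such a change preserves $K(x)$ up to isomorphism.

We also use two uniformity theorems.

**(F6) Lech's inequality** [Le, Theorem 3]. If $J$ is primary to the maximal ideal of a local ring $A$ of dimension $u$, then $e(J)\le u!\,e(A)\,\ell(A/J)$.

The domain $S/\mathfrak q$ is finite, say of rank $\delta_{\mathfrak q}$, over a regular subring. So all its local rings have multiplicity at most $\delta_{\mathfrak q}$. Therefore
$$\mu_{\mathfrak p}(x;\mathfrak q)\le n!\,\delta_{\mathfrak q}\,\ell\big(R/(\mathfrak q,x)\big).$$

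**(F7) Huneke's uniform Briançon–Skoda theorem** [Hu, Theorem 4.13]. For a reduced ring essentially of finite type over an excellent local ring, there is $k$ such that $\overline{J^{i}}\subseteq J^{i-k}$ for all ideals $J$ and all $i\ge k$.

Hence for each prime $\mathfrak q$ there is $b_{\mathfrak q}\ge1$ with $\overline J^{\,b_{\mathfrak q}}\subseteq J$ for all ideals $J$ of $S/\mathfrak q$. Integral closure commutes with localization, so the same $b_{\mathfrak q}$ works in every localization of $S/\mathfrak q$.

## 3. The local formula

Fix $M$ and $r$, and define $T,G,Z,\rho$ as in §1. Note that $Z\subseteq\operatorname{Supp}T$.

**Lemma 3.1.** We have $\dim G_t\le t$, and $G_t=0$ unless $0\le t\le r-1$. Formula (1.2) holds.

*Proof.* For $t<r$ we have $G_t=D^tM\oplus H_{t-r}(T^\dagger)$. By (F1), the second summand is filtered by subquotients of the modules $D^{t-r+u}(D^uM)$ with $u\le r$. These have dimension $\le t$ and vanish if $t<0$.

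If $\operatorname{depth}M_{\mathfrak q}+\dim\mathfrak q<r$, then $(D^tM)_{\mathfrak q}\ne0$ for some $t<r$, so $\mathfrak q\in Z$. Otherwise $T_{\mathfrak q}\cong(D^rM)_{\mathfrak q}[r]$, and so $(G_t)_{\mathfrak q}\cong (D^tD^rM)_{\mathfrak q}$ for $t<r$. Now (1.2) follows from (F1). ∎

Assume $j=\dim\mathfrak p<r$ and put $s=r-j$. Call $x=x_1,\dots,x_s\in\mathfrak pR$ **admissible at $\mathfrak p$** if $H_1(x;M)$ has finite length. Equivalently, $x$ is $M_{\mathfrak q}$-regular for every $\mathfrak q\in\operatorname{Supp}M$ with $\mathfrak q\subsetneq\mathfrak p$ and $(x)\subseteq\mathfrak qR$. This property is preserved by invertible linear changes and by raising elements to powers.

By (F1),
$$\operatorname{depth}M_{\mathfrak q}\ge s\ \text{ and }\ \dim\mathfrak q>j\quad\Longrightarrow\quad T_{\mathfrak q}=0.\tag{3.1}$$
So an admissible $x$ is finite on $T$, on $G$ and on $D^rM$. Define the **local excess**
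$$\varepsilon_{\mathfrak p}(x)=\lambda_{\mathfrak p}(M_{\mathfrak p}/xM_{\mathfrak p})-\chi(x;D^rM).$$
It is invariant under invertible linear changes of $x$.

**Proposition 3.2.** If $x$ is admissible at $\mathfrak p$, then
$$\varepsilon_{\mathfrak p}(x)=\sum_{i\ge1}(-1)^{i-1}h_{r-i}(x;G).$$

*Proof.* Consider the triangle $C'\to K(x)\otimes M_{\mathfrak p}\to M_{\mathfrak p}/xM_{\mathfrak p}$. By admissibility, $C'$ has finite length homology, concentrated in degrees $\ge1$. By (F2), $H_a(C'^\dagger)=0$ for $a\ge j$. Dualizing and using (F2) and (F3), we get
$$D^j(M_{\mathfrak p}/xM_{\mathfrak p})\cong H_j\big((K(x)\otimes M_{\mathfrak p})^\dagger\big)\cong H_r(x;M^\dagger)\cong H_r(x;T).$$
Hence
$$\lambda_{\mathfrak p}(M_{\mathfrak p}/xM_{\mathfrak p})=h_r(x;T).\tag{3.2}$$

For $t<r$ we have $\dim(D^tM)_{\mathfrak p}<s$, so $\chi(x;D^tM)=0$. Therefore
$$\chi(x;D^rM)=(-1)^r\chi(x;T)=h_r(x;T)+\sum_{i\ge1}(-1)^i\big(h_{r-i}(x;T)+h_{r+i}(x;T)\big).$$
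By (F2),
$$h_{r+i}(x;T)=h_{-i}(x;T^\dagger)=h_{r-i}(x;T^\dagger[r]).$$
By the truncation property in (F3), it follows that $h_{r-i}(x;T)+h_{r+i}(x;T)=h_{r-i}(x;G)$ for $i\ge 1$. Subtracting the expression for $\chi(x;D^rM)$ from (3.2) gives the result. ∎

Write $x=(x',w)$, where $x'$ has $s-1$ elements, and put $H'_i=H_i(x';G)$. By (F3), multiplication by $w$ on $H_i'$ has kernel and cokernel of finite length. Substituting the exact sequences of (F3) into Proposition 3.2 gives
$$\varepsilon_{\mathfrak p}(x',w)=\ell(H'_{r-1}/wH'_{r-1})+\sum_{i\ge2}(-1)^{i-1}\chi(w;H'_{r-i}).\tag{3.3}$$

**Lemma 3.3.** Replacing one element of an admissible sequence by its $b$-th power multiplies $\varepsilon_{\mathfrak p}$ by at most $b$; that is, $\varepsilon_{\mathfrak p}(x',w^b)\le b\,\varepsilon_{\mathfrak p}(x',w)$.

*Proof.* After a permutation, the element is the last one. Apply (3.3), using $\ell(H/w^bH)\le b\,\ell(H/wH)$ and $\chi(w^b;H)=b\,\chi(w;H)$. ∎

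**Proposition 3.4.** Let $x$ be admissible at $\mathfrak p$. Then $\varepsilon_{\mathfrak p}(x)=0$ if $\mathfrak p\notin Z$, and $\varepsilon_{\mathfrak p}(x)\ge1$ if $\mathfrak p\in Z$.

*Proof.* The first claim follows from Proposition 3.2.

Let $\mathfrak p\in Z$. We have $\dim R/I_ZR\le s-1$. By (F5) we may assume that $x=(x',w)$, where $x'$ generates a reduction of $(x)$ modulo $I_Z$. Then all $H_i'$ have finite length, and (3.3) becomes
$$\varepsilon_{\mathfrak p}(x)=\ell(H'_{r-1}/wH'_{r-1}).\tag{3.4}$$
By Nakayama's lemma it suffices to show that $H'_{r-1}\ne0$.

Suppose that $H'_{r-1}=0$. By (F3), Nakayama's lemma and descending induction on $k$,
$$H_{r-1}(x_1,\dots,x_k;G)=0\qquad(0\le k\le s-1).$$
Also $H_i(G)=0$ for $i\ge r$. Ascending induction on $k$, again using (F3), now gives $H_i(x';G)=0$ for all $i\ge r-1$. By (F2) with $m=s-1$, we obtain $H_a(x';G^\dagger)=0$ for all $a\le0$.

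On the other hand, $G_{\mathfrak p}^\dagger\ne0$. Its homology lies in degrees $\le0$, by (F1) and the inequalities $\dim G_t\le t$. Let $a\le 0$ be the least degree with $H_a(G_{\mathfrak p}^\dagger)\neq0$. Then
$$H_a(x';G^\dagger)=H_a(G^\dagger_{\mathfrak p})/x'H_a(G^\dagger_{\mathfrak p})\ne0,$$
a contradiction. ∎

**Lemma 3.5.** Let $(y,z)$ be admissible at $\mathfrak p$, where $y$ has $c\ge1$ elements and $z$ has $u\ge1$ elements. Put $v=j+u=r-c$. Let $\mathfrak q\in Z$ satisfy $\mathfrak q\subseteq\mathfrak p$, $\dim\mathfrak q=v$ and $(y)\subseteq\mathfrak qR$. Then
$$\varepsilon_{\mathfrak p}(y,z)\ge\mu(z;\mathfrak q).$$

*Proof.* The module $H_1(y;M)$ is killed by $y$ and vanishes at every nonmaximal prime of $R$ containing $(y,z)$. So $z$ is finite on it, and its dimension over $R$ is at most $u$. Hence $y$ is admissible at every prime $\mathfrak q'\subseteq\mathfrak p$ of dimension $v$ that contains $y$.

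Let $Q$ be the set of these primes that lie in $\operatorname{Supp}T$. It contains $\mathfrak q$. It is finite, because $\operatorname{Supp}T_{\mathfrak p}\cap V(y)$ has dimension $\le u$ in $\operatorname{Spec}R$.

Put $N=M_{\mathfrak p}/yM_{\mathfrak p}$. By (3.2), $\lambda_{\mathfrak q'}(N)=0$ for the primes $\mathfrak q'\subseteq\mathfrak p$ of dimension $v$ outside $Q$.

The module $N$ is the localization of a finitely generated $S$-module. The sequence $z$ is admissible at $\mathfrak p$ for that module, with $v$ in place of $r$. Its local excess is nonnegative by Proposition 3.4. Together with (F1) and (F4), this gives
$$\begin{aligned}\lambda_{\mathfrak p}(N/zN)&\ge\chi(z;D^vN)=\sum_{\mathfrak q'\in Q}\lambda_{\mathfrak q'}(N)\,\mu(z;\mathfrak q')\\&=\sum_{\mathfrak q'\in Q}\Big(\chi\big(y;(D^rM)_{\mathfrak q'}\big)+\varepsilon_{\mathfrak q'}(y)\Big)\mu(z;\mathfrak q').\end{aligned}$$
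By (F3) and (F4),
$$\chi(y,z;D^rM)=\sum_i(-1)^i\chi\big(z;H_i(y;D^rM)\big)=\sum_{\mathfrak q'\in Q}\chi\big(y;(D^rM)_{\mathfrak q'}\big)\,\mu(z;\mathfrak q').$$
Subtracting, we find
$$\varepsilon_{\mathfrak p}(y,z)\ge\sum_{\mathfrak q'\in Q}\varepsilon_{\mathfrak q'}(y)\,\mu(z;\mathfrak q').$$
By Proposition 3.4, all terms are nonnegative and $\varepsilon_{\mathfrak q}(y)\ge1$. ∎

## 4. Local estimates

For a module $L$ and an integer $v\ge0$ with $\dim L\le v$, define cycles recursively by
$$[L]_v=\sum_{\dim\mathfrak q=v}\ell(L_{\mathfrak q})[\mathfrak q],\qquad c'_v(L)=\sum_{0\le t<v}c_t(D^tL),\qquad c_v(L)=[L]_v+c'_v(L).$$
All their primes lie in $\operatorname{Supp}L$, and those of $c'_v(L)$ have dimension $<v$.

This recursion is modelled on Vasconcelos's homological degree [V]. The idea of treating such a degree as a fixed finite sum of multiplicities and combining it with Lech's inequality is used in [KMQSY].

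**Lemma 4.1.** Let $\dim L\le v$, let $x=x_1,\dots,x_m$ be finite on $L$, and suppose that $u=v-j\le m$. Then

1. $h(x;L)\le2^m\mu(x;c_v(L))$;
2. $h_k(x;L)\le\binom{m-u}{k}\mu(x;[L]_v)+2^m\mu(x;c'_v(L))$ for every $k$.

*Proof.* We use induction on $v$. We may assume that $L_{\mathfrak p}\ne0$, so $u\ge0$. By (F5) we may assume that $y=x_1,\dots,x_u$ generates a reduction of $(x)$ modulo $\operatorname{Ann}L$. Put $e=\chi(y;L)=\mu(x;[L]_v)$.

For $i\ge1$, (F2) and (F3) give
$$h_i(y;L)=h_{v-i}(y;L^\dagger)\le\sum_{t<v}h_{v-i-t}(y;D^tL).$$
For $t<v$ we have $\chi(y;D^tL)=0$. So the even and the odd Koszul homology of $D^tL$ each have total length $\frac12h(y;D^tL)$. Summing over odd $i$ and using the induction hypothesis (1), we get
$$h(y;L)-e=2\sum_{i\text{ odd}}h_i(y;L)\le\sum_{t<v}h(y;D^tL)\le2^u\mu(x;c'_v(L)).\tag{4.1}$$

Adjoining the remaining $m-u$ elements one at a time, (F3) gives
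$$h_k(x;L)\le\sum_i\binom{m-u}{k-i}h_i(y;L).\tag{4.2}$$
Summing (4.2) over $k$ and using (4.1) proves (1).

The numbers $h_0(y;L)-e$ and $h_i(y;L)$, $i\ge1$, are nonnegative, and their sum is $h(y;L)-e$. So the right side of (4.2) is at most
$$\binom{m-u}{k}e+2^{m-u}\big(h(y;L)-e\big).$$
With (4.1), this proves (2). ∎

If $Z\ne\emptyset$, define two cycles supported in $Z$:
$$B=\sum_{t=\rho}^{r-1}\binom{r-1-\rho}{r-1-t}[G_t]_\rho,\qquad B'=\sum_{t=0}^{r-1}c'_\rho(G_t).$$
In the graded case their primes are homogeneous and $\beta=\deg B$. We put $\gamma=\deg B'$. Here degrees are summed over components of all dimensions.

**Proposition 4.2.** If $\mathfrak p\in Z$ and $x$ is admissible at $\mathfrak p$, then
$$\varepsilon_{\mathfrak p}(x)\le\mu(x;B)+2^{s-1}\mu(x;B').$$

*Proof.* Choose $x'$ as in (3.4). Then
$$\varepsilon_{\mathfrak p}(x)\le h_{r-1}(x';G)\le\sum_th_{r-1-t}(x';G_t).$$
Apply Lemma 4.1(2) to $x'$ and $G_t$, with $v=\rho$ and $m=s-1$. Here $m-u=r-1-\rho$. Finally, $\mu(x';\mathfrak q)=\mu(x;\mathfrak q)$ for $\mathfrak q\in Z$ by (F5). ∎

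**Proposition 4.3.** Let $\mathfrak q\in Z$, and let $b=b_{\mathfrak q}$ be as in (F7). For every $\mathfrak p\supseteq\mathfrak q$ and every $x$ admissible at $\mathfrak p$,
$$\mu_{\mathfrak p}(x;\mathfrak q)\le b^{\,r}\,\varepsilon_{\mathfrak p}(x).$$

*Proof.* If $\mathfrak p=\mathfrak q$, this follows from Proposition 3.4. Otherwise put $u=\dim\mathfrak q-j\ge1$ and $c=s-u=r-\dim\mathfrak q\ge1$.

We may assume that $z=x_1,\dots,x_u$ generates a reduction of $(x)$ modulo $\mathfrak q$. Each $x_{u+i}$ is then integral over $(z)$ in $R/\mathfrak qR$. By (F7), there are $y_1,\dots,y_c\in\mathfrak qR$ with
$$y_i\equiv x_{u+i}^{\,b}\pmod{(z)}.$$
The sequence $(y,z)$ is obtained from $(z,x_{u+1}^b,\dots,x_s^b)$ by an invertible linear change, so it is admissible. Lemmas 3.5 and 3.3 give
$$\mu(x;\mathfrak q)=\mu(z;\mathfrak q)\le\varepsilon_{\mathfrak p}(y,z)=\varepsilon_{\mathfrak p}(z,x_{u+1}^b,\dots,x_s^b)\le b^c\,\varepsilon_{\mathfrak p}(x).\qquad∎$$

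**Theorem 4.4.** There is $C\ge 1$, depending only on $M$ and $r$, such that for every prime $\mathfrak p$ of dimension $<r$ and every $x$ admissible at $\mathfrak p$,
$$C^{-1}\ell\big(S_{\mathfrak p}/(I_Z,x)\big)\le\varepsilon_{\mathfrak p}(x)\le C\,\ell\big(S_{\mathfrak p}/(I_Z,x)\big).$$

*Proof.* If $\mathfrak p\notin Z$, all three terms vanish. Let $\mathfrak p\in Z$.

The cycles $B$ and $B'$ do not depend on $\mathfrak p$ or $x$, and each of their primes contains $I_Z$. So Proposition 4.2 and (F6) give the upper bound.

For the lower bound, Lemma 4.1(1) gives
$$\ell\big(S_{\mathfrak p}/(I_Z,x)\big)\le2^r\mu\big(x;c_\rho(S/I_Z)\big).$$
The cycle $c_\rho(S/I_Z)$ is a fixed finite sum of primes of $Z$. Apply Proposition 4.3 to those contained in $\mathfrak p$; the others contribute zero. ∎

**Proof of Theorem B.** Write $A$ as a quotient of a complete regular local ring $S$, let $\mathfrak p$ be the maximal ideal of $S$, and lift $x$ to $S$. Then $x$ is admissible at $\mathfrak p$.

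Since $r=\dim M$, we have $T=M^\dagger$ and $T^\dagger[r]=M[r]$. Thus $G=\tau_{\le r-1}(M^\dagger)$, and $S/I_Z=A/\mathfrak a$ by local duality.

For $\dim\mathfrak q=r$ we have $\ell((D^rM)_{\mathfrak q})=\ell(M_{\mathfrak q})$. So $\chi(x;D^rM)=e(x;M)$ by (F4), and $\varepsilon_{\mathfrak p}(x)=\ell(M/xM)-e(x;M)$. Apply Theorem 4.4. ∎

## 5. Proof of Theorem A

We return to the graded setting. Koszul homology is now taken over $S$ unless a localization is shown.

**Lemma 5.1.** A sequence $F$ of $s$ forms of positive degree is $r$-admissible if and only if $\dim H_1(F;M)\le j$. In particular, admissibility does not depend on the order.

*Proof.* Put $M_i=M/(F_1,\dots,F_i)M$ and $N_i=(0:_{M_{i-1}}F_i)$. The condition $\dim H_1(F;M)\le j$ says that all $N_i$ vanish at every prime $\mathfrak q\supseteq(F)$ of dimension $>j$.

Suppose this holds. The graded module $N_i$ is killed by $F_1,\dots,F_i$, so $\dim N_i/(F_{i+1},\dots,F_s)N_i\le j$. Hence $\dim N_i\le j+s-i=r-i$. An associated prime of $M_{i-1}$ containing $F_i$ lies in $\operatorname{Supp}N_i$. So $F$ is $r$-admissible.

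Conversely, let $F$ be $r$-admissible, and let $L_i$ be the largest submodule of $M_i$ of dimension $\le r-i$. Then $F_i$ is a nonzerodivisor on $M_{i-1}/L_{i-1}$. So $N_i\subseteq L_{i-1}$, and $L_{i-1}/F_iL_{i-1}$ embeds in $M_i$. Since $F_i$ also avoids the associated primes of dimension $r-i+1$, the image lies in $L_i$.

If $\mathfrak q\supseteq(F)$ has dimension $>j$, then $(L_s)_{\mathfrak q}=0$. Nakayama's lemma and descending induction give $(L_i)_{\mathfrak q}=0$ for all $i$. Hence all $(N_i)_{\mathfrak q}$ vanish. ∎

Let $P=P_1,\dots,P_m$ be forms of positive degree, and let $L$ be a graded module with $\dim L/PL\le j$. The alternating sum of the Hilbert series of the $H_i(P;L)$ is $\prod_i(1-t^{\deg P_i})$ times the Hilbert series of $L$. Multiplying by $(1-t)^j$ and setting $t=1$ gives
$$\sum_{\mathfrak p\supseteq(P),\ \dim\mathfrak p=j}\chi(P;L_{\mathfrak p})\deg\mathfrak p=e_{j+m}(L)\prod_i\deg P_i.\tag{5.1}$$

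The next lemma is a standard form of Bézout's inequality.

**Lemma 5.2.** Let $d_1\ge\dots\ge d_s$. Let $\mathfrak q$ be a homogeneous prime of dimension $t$, where $j\le t\le r$, and suppose that $\dim S/(\mathfrak q,F)\le j$. Then
$$\sum_{\mathfrak p\supseteq(F),\ \dim\mathfrak p=j}\mu_{\mathfrak p}(F;\mathfrak q)\deg\mathfrak p\le d_1\cdots d_{t-j}\deg\mathfrak q .$$

*Proof.* For $i=1,\dots,t-j$ we choose forms $P_i$ of degree $d_i$ with
$$(P_1,\dots,P_i,F_{i+1},\dots,F_s)=(F),\qquad\dim S/(\mathfrak q,P_1,\dots,P_i)=t-i.$$
At step $i$, the top-dimensional primes of $(\mathfrak q,P_1,\dots,P_{i-1})$ have dimension $>j$. So none of them contains $(F_i,\dots,F_s)$. This ideal is generated in degrees $\le d_i$, so none of them contains its degree $d_i$ part. A general form $P_i=\alpha F_i+\sum_{l>i}A_lF_l$ of degree $d_i$ avoids these primes and has $\alpha\neq0$. This completes the step.

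Since $(P)\subseteq(F)$, we have $\mu_{\mathfrak p}(F;\mathfrak q)\le\mu_{\mathfrak p}(P;\mathfrak q)=\chi(P;(S/\mathfrak q)_{\mathfrak p})$. Apply (5.1), all of whose terms are nonnegative. ∎

**Proof of (a), (b) and (c).** By Lemma 5.1, $F$ is admissible at every prime $\mathfrak p\supseteq(F)$ of dimension $j$. By Lemma 5.1 and (3.1),
$$\dim\big(\operatorname{Supp}T\cap V(F)\big)\le j.$$
So the modules $H_i(F;G)$, $S/(I_Z,F)$ and $D^rM/F\,D^rM$ have dimension $\le j$. Apply (5.1) to $D^rM$ and use $e_r(D^rM)=a_r(M)$. This gives
$$E(F)=\sum_{\mathfrak p\supseteq(F),\ \dim\mathfrak p=j}\varepsilon_{\mathfrak p}(F)\deg\mathfrak p.\tag{5.2}$$
Only the $j$-dimensional components of $Z\cap V(F)$ contribute.

Now (a) follows from Proposition 3.2, and (b) follows from Theorem 4.4.

If $\rho<j$, the sum (5.2) is zero. If $\rho\ge j$, insert Proposition 4.2 into (5.2) and apply Lemma 5.2 to the primes of $B$ and $B'$.

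- The cycle $B$ contributes at most $\beta\,d_1\cdots d_{\rho-j}$.
- The primes of $B'$ have dimension $\le\rho-1$, and those of dimension $<j$ contribute nothing. So $B'$ contributes zero if $\rho=j$, and at most $2^{s-1}\gamma\,d_1\cdots d_{\rho-j-1}$ if $\rho>j$.

This proves (c). ∎

**Proof of (d).** We choose the forms of smallest degree to vanish to high order on the top-dimensional part of $Z$. This follows the use of parameters in a high power of the maximal ideal in [CST].

Put $c=r-\rho$, so that $1\le c\le s$. Let $\mathfrak q_1,\dots,\mathfrak q_k$ be the primes of $Z$ of dimension $\rho$. Each $G_{\mathfrak q_l}$ has finite length homology, so its endomorphism module in the derived category has finite length. Choose $b\ge1$ such that $\mathfrak b=(\mathfrak q_1\cap\dots\cap\mathfrak q_k)^b$ kills all these endomorphism modules. Let $d_0$ be the largest degree of a minimal generator of $\mathfrak b$. For $d\ge d_0$, the space $\mathfrak b_d$ is contained in no homogeneous prime of dimension $>\rho$.

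Choose $F_s,F_{s-1},\dots,F_1$ in this order, with the prescribed degrees. We require the $i$-th form chosen to avoid the associated primes of dimension $\ge r-i+1$ of the preceding quotient. For $i\le c$ we also require it to lie in $\mathfrak b$. This is possible because $\Bbbk$ is infinite, $r-i+1\ge1$ for all $i$, and $r-i+1>\rho$ for $i\le c$. By Lemma 5.1, $F$ is $r$-admissible.

Let $y$ consist of the first $c$ forms chosen, and let $z$ consist of the other $\rho-j$. Then $y$ is $r$-admissible for $M$. If $z$ is nonempty, it is $\rho$-admissible for $M/yM$, and its excess is nonnegative by (b). In either case
$$a_j(M/FM)\ge d_1\cdots d_{\rho-j}\,a_\rho(M/yM).$$
Therefore $E(F)\ge d_1\cdots d_{\rho-j}\,E(y)$.

It remains to show that $E(y)=\beta$. Let $\mathfrak q=\mathfrak q_l$. Each element of $y$ acts as zero on $G_{\mathfrak q}$ in the derived category. Taking successive mapping cones gives
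$$K(y)\otimes G_{\mathfrak q}\cong\bigoplus_{a=0}^cG_{\mathfrak q}[a]^{\oplus\binom ca}.$$
By Proposition 3.2,
$$\varepsilon_{\mathfrak q}(y)=\sum_t\ell((G_t)_{\mathfrak q})\sum_{i\ge1}(-1)^{i-1}\binom{c}{r-t-i}=\sum_t\binom{c-1}{r-1-t}\ell((G_t)_{\mathfrak q}).$$
Multiplying by $\deg\mathfrak q$ and summing as in (5.2) gives $E(y)=\beta$. ∎

## 6. Special cases and examples

**One hypersurface.** Let $\dim\mathfrak p=r-1$. There is a triangle
$$(D^rM)_{\mathfrak p}[r]\to T_{\mathfrak p}\to(D^{r-1}M)_{\mathfrak p}[r-1].$$
The dual of its last term has homology only in degree $0$. Dualizing therefore gives
$$(G_{r-1})_{\mathfrak p}\cong(D^{r-1}M\oplus D^{r-1}D^rM)_{\mathfrak p}.\tag{6.1}$$
The other $G_t$ vanish at $\mathfrak p$. So for $s=1$, part (a) reads $E(F)=e_{r-1}(G_{r-1}/FG_{r-1})$. By (6.1) and local duality, this is (1.1).

To compare with [MV, Theorem 2.1], write $\overline M=M/L$. The sequence
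$$0\to L/FL\to M/FM\to\overline M/F\overline M\to0$$
is exact and $\dim L/FL\le r-1$, so $a_{r-1}$ is additive on it. By (5.1), $e_{r-1}(L/FL)=d_1a_r(M)+e_{r-1}(0:_MF)$. Hence the second term of (1.1) is the correction term $a_{r-1}(\overline M/F\overline M)$ of Miyazaki and Vogel. The first term vanishes exactly when $F$ avoids the associated primes of $M$ of dimension $r-1$.

**The second term of Bézout's formula.** By (6.1), $e_{r-1}(G_{r-1})=a_{r-1}(M)+a_{r-1}(D^rM)$. This number is $\beta$ if $\rho=r-1$, and zero otherwise. So for $s\ge2$ and $d_1\ge\dots\ge d_s\ge d_0$, Theorem A gives
$$\max_F a_{r-s}(M/FM)=a_r(M)\,d_1\cdots d_s+\big(a_{r-1}(M)+a_{r-1}(D^rM)\big)d_1\cdots d_{s-1}+O(d_1\cdots d_{s-2}).$$

**An exact maximum.** Let $S=\Bbbk[u_1,\dots,u_m,v_1,\dots,v_m,w_1,\dots,w_p]$ and $M=S/((u)\cap(v))$, and suppose that $p+2\le r<m+p$. Put $L=S/(u,v)$. The exact sequence
$$0\to M\to S/(u)\oplus S/(v)\to L\to0$$
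gives $T\cong L[p+1]$, ignoring twists. Hence $G\cong L[p+1]\oplus L[r-1]$. So $\rho=p$, $\beta=r-p$ and $\gamma=0$, and we may take $d_0=1$.

Here $a_r(M)=0$, so the lower bound of [MV, Theorem 4.1] is zero. For $j\le p$ and all degrees $d_1\ge\dots\ge d_s$, Theorem A gives
$$\max_Fa_j(M/FM)=(r-p)\,d_1\cdots d_{p-j}.$$

**Admissibility cannot be dropped from the upper bound.** Let $A=\Bbbk[u_1,\dots,u_m]$ with $m\ge 2$, and let $S=A[v_1,\dots,v_m]$. Let $M$ be the free $A$-module on $g_0,\dots,g_m$, with $g_0$ in degree $1$ and the other generators in degree $0$. Make it an $S$-module by setting $v_ig_l=\delta_{il}g_0$.

For $d\ge2$ and $F=\sum_iu_i^{d-1}v_i$, the largest finite length submodule of $M/FM$ is $A/(u_1^{d-1},\dots,u_m^{d-1})$. Thus $a_0(M/FM)=(d-1)^m$, which is not $O(\deg F)$.
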